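\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\sgm}{\sigma}
\newcommand{\ptl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\begin{document}
\baselineskip=18pt

\begin{center}{\Large\bf Short Proofs of the Classifications of Derivation-Simple}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large\bf Algebras and Generalized Lie Algebras of Witt Type}\end{center}
\vspace{0.3cm}

\begin{center}{\Large\bf Abstract}\end{center}

{\small We give short, self-contained proofs of the two theorems of Su, Xu and Zhang. The first classifies the commutative associative algebras that are simple with respect to finitely many commuting locally-finite derivations over an algebraically closed field of characteristic 0. The second decides when two of the associated Lie algebras of Witt type are isomorphic. We obtain the first from a minimal choice of derivations, and the second from a dimension count which shows that certain common eigenvectors are invertible.}

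\section{Introduction}

A commutative associative algebra $\A$ and a space $\D$ of commuting derivations of $\A$ give rise to a Lie algebra $\A\D$, said to be of Witt type. The classical example consists of the polynomial vector fields. Further families, built from group algebras and polynomial algebras, are due to Kawamoto [K], Osborn [O], Dokovi\'c and Zhao [DZ], and Xu [X]. Passman [P] showed that the simplicity of such a Lie algebra is governed by the $\D$-invariant ideals of $\A$. Zhao [Z] solved the isomorphism problem for the algebras of [DZ].

Su, Xu and Zhang [SXZ] classified the pairs $(\A,\D)$ in which $\D$ is finite-dimensional and locally-finite and $\A$ has no nontrivial invariant ideal. They then solved the isomorphism problem for the Witt type algebras of [X]. Su, Zhao and Zhu [SZZ] carried the first theorem and its proof over to color algebras. Su and Zhao [SZ] proved an analogue of the second for algebras of Weyl type, through a leading-term analysis of the ad-locally-finite elements. Another approach to isomorphism problems goes back to Shanks and Pursell [SP] and was developed algebraically by Grabowski [G], Skryabin [Sk] and Siebert [Si]. There one first reconstructs the commutative algebra from the Lie algebra, typically by classifying the maximal subalgebras of finite codimension. For polynomial vector fields, Bavula [B] and Kraft and Regeta [KR] found the automorphisms by studying the images of the partial derivatives.

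In this paper we reprove both theorems of [SXZ] in full, by linear algebra. The main simplification is in the isomorphism theorem. As in [SXZ], we let $\D$ act on $\A'$ through an isomorphism $\sgm:\A\D\to\A'\D'$, and we compare its common eigenvectors $z\in\A'$ with the units of $\A'$. Our observation is that $\A'\D'$ is a sum of finite-dimensional subspaces, each of which is carried by multiplication by $z$ into another one of the same dimension. Multiplication by $z$ is therefore surjective, and $z$ is a unit. The authors of [SXZ] apply such a count to the single subspace $\sgm(\D)$ (see (3.47) there). They reach invertibility only after treating $\dim\D=1$ separately, producing a nonzero root, generating the other roots by one bracket computation, and pairing opposite roots by another. When invertibility comes first, none of this is needed. We also avoid their transcendence degree argument, and we classify neither subalgebras nor ad-locally-finite elements. We retain from [SXZ] the embedding (3.7) below and the way of reading off a block triangular matrix at the end.

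For the first theorem, we follow [SXZ] in reducing to the case of locally-nilpotent derivations. We then pass to a minimal set of derivations with the same common kernel. Minimality supplies the variables, and the classical slice argument (cf.\ [E, Section 1.3] and [B]), which we include, finishes the proof. This replaces the induction over a filtration in [SXZ] and [SZZ].

We now fix our conventions. The ground field $\F$ is algebraically closed of characteristic 0. Associative algebras have an identity $1\neq0$. We write $\N=\{0,1,2,\dots\}$ and $\ol{m,n}=\{i\in\N\mid m\le i\le n\}$. An operator is {\it locally-finite} if each vector lies in a finite-dimensional invariant subspace. A commutative associative algebra $\A$ is {\it derivation-simple} with respect to a space $\D$ of derivations if $\{0\}$ and $\A$ are its only $\D$-invariant ideals.

Let $T_1,\dots,T_k$ be commuting operators on a vector space $V$. For $\al\in\F^k$, put
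$$V_\al=\{v\in V\mid (T_i-\al_i)^n(v)=0\mbox{ for all }i\mbox{ and some }n\}.\eqno(1.1)$$
We call $\al$ a {\it root} if $V_\al\ne\{0\}$. A {\it root vector} with root $\al$ is a nonzero $v$ such that $T_i(v)=\al_iv$ for all $i$. Every root has a root vector. We call $V$ {\it split} if $V=\bigoplus_\al V_\al$, which holds whenever the $T_i$ are locally-finite. Invariant subspaces and quotients of a split space $V$ are split, and their roots are roots of $V$. In particular, each of them contains a root vector unless it is zero.

Section 2 treats the pairs $(\A,\D)$ and Section 3 the Lie algebras. The two proofs are independent of each other.

\section{Derivation-Simple Algebras}

In this section we classify the derivation-simple pairs. We first describe the models.

Take $k_1,k_2\in\N$ with $k=k_1+k_2>0$, an additive subgroup $\G\subset\F^k$, a field extension $\F_1$ of $\F$, and a map $f:\G\times\G\to\F_1^\times$ satisfying
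$$f(\al,\be)f(\al+\be,\gm)=f(\al,\be+\gm)f(\be,\gm),\quad f(\al,\be)=f(\be,\al),\quad f(\al,0)=1.\eqno(2.1)$$
These conditions say that
$$\A(k_1,k_2;\G,\F_1,f)=\bigoplus_{\al\in\G}\F_1[t_1,\dots,t_{k_1}]\,x^\al,\qquad x^\al x^\be=f(\al,\be)x^{\al+\be},\eqno(2.2)$$
is a commutative associative $\F_1[t_1,\dots,t_{k_1}]$-algebra with identity $x^0$. Let $(c_{ij})$ be a $k\times k_1$ matrix over $\F_1$ whose first $k_1$ rows form the identity matrix. Define commuting derivations by
$$\ptl_i(\zeta x^\al)=\Big(\al_i\zeta+\sum_{j=1}^{k_1}c_{ij}\frac{\ptl\zeta}{\ptl t_j}\Big)x^\al\qquad\mbox{for }i\in\ol{1,k},\ \zeta\in\F_1[t_1,\dots,t_{k_1}],\ \al\in\G.\eqno(2.3)$$
They are locally-finite, since $\ptl_i-\al_i$ lowers the degree of $\zeta$. They need not be linearly independent.
\psp

{\bf Theorem 2.1} ([SXZ, Theorem 2.1]). {\it Let $\D$ be a finite-dimensional space of commuting locally-finite derivations of a commutative associative algebra $\A$. Then $\A$ is derivation-simple with respect to $\D$ if and only if there is an isomorphism of $\A$ with an algebra (2.2) under which $\D$ becomes the $\F$-span of derivations (2.3).}
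\psp

{\it Proof}. Let $\ptl_1,\dots,\ptl_k$ span $\D$, with $k>0$. Then $\A$ is split. A root vector generates a nonzero invariant ideal, and every nonzero invariant ideal contains a root vector. Hence
$$\A\mbox{ is derivation-simple}\iff\mbox{every root vector of }\A\mbox{ is a unit}.\eqno(2.4)$$

In the model, the summands in (2.2) are the spaces (1.1). A root vector thus has the form $\zeta x^\al$, and (2.3) for $i\le k_1$ gives $\ptl\zeta/\ptl t_i=0$. So $\zeta\in\F_1^\times$ and $\zeta x^\al$ is a unit. This proves the ``if'' part.

Conversely, suppose that all root vectors are units. Products and inverses of root vectors are root vectors, and the roots add. Therefore the roots form a subgroup $\G\subset\F^k$, and the common kernel $\F_1$ of $\D$ is a field, over which all $\ptl_i$ are linear. Choose a root vector $x^\al$ for each $\al\in\G$, with $x^0=1$. Then $f(\al,\be)=x^\al x^\be(x^{\al+\be})^{-1}$ lies in $\F_1^\times$ and satisfies (2.1). By the Leibniz rule, $\A_0$ is a subalgebra and
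$$(\ptl_i-\al_i)(ux^\al)=\ptl_i(u)x^\al\qquad\mbox{for }u\in\A.\eqno(2.5)$$
Thus $\A_\al=\A_0x^\al$, and $\A$ is a free $\A_0$-module on the $x^\al$. It remains to determine $\A_0$.

Choose a minimal subset of the $\ptl_i$ whose common kernel in $\A_0$ is $\F_1$. After renumbering, it is $\{\ptl_1,\dots,\ptl_{k_1}\}$, where $k_1\ge0$. For $j\in\ol{1,k_1}$, let $C_j$ be the common kernel in $\A_0$ of this subset with $\ptl_j$ omitted. It is $\D$-invariant, and $C_j\ne\F_1$ by minimality. The quotient $C_j/\F_1$ has a root vector, necessarily with root 0. In other words, there is $u\in C_j\setminus\F_1$ with $\D(u)\subset\F_1$. Since $u\notin\F_1$, we have $\ptl_j(u)\ne0$. Put $t_j=u/\ptl_j(u)$. Then
$$c_{ij}:=\ptl_i(t_j)\in\F_1\quad\mbox{for }i\in\ol{1,k},\qquad c_{ij}=\delta_{ij}\quad\mbox{for }i\in\ol{1,k_1}.\eqno(2.6)$$

Let $B_j$ be the common kernel of $\ptl_1,\dots,\ptl_j$ in $\A_0$, so that $B_0=\A_0$, $B_{k_1}=\F_1$ and $t_j\in B_{j-1}$. We claim that $B_{j-1}$ is the polynomial algebra $B_j[t_j]$. For $u\in B_{j-1}$, we show $u\in B_j[t_j]$ by induction on the least $n$ with $\ptl_j^n(u)=0$. The case $n=0$ is trivial. Otherwise $\ptl_j(u)=\sum_rb_rt_j^r$ with $b_r\in B_j$ by induction, and then $u-\sum_rb_rt_j^{r+1}/(r+1)\in B_j$. Moreover, applying $\ptl_j^n$ to a relation $\sum_{r\le n}b_rt_j^r=0$ over $B_j$ gives $b_n=0$. The claim follows.

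Hence $\A_0=\F_1[t_1,\dots,t_{k_1}]$ is a polynomial algebra, and $\A$ is the algebra (2.2) with $k_2=k-k_1$. Finally, (2.5) and (2.6) give (2.3). $\Box$
\psp

{\bf Remark 2.2}. In the arXiv version of [SXZ], the target of $f$ is printed as $\F^\times$, while the proof there yields $\F_1^\times$ (see (2.51) there, and compare [SZZ]). The latter is the correct reading. For example, let $\F_1=\F(s)$ and $\A=\bigcup_{n\in\N}\F_1[y_n^{\pm1}]$, where $y_{n+1}^2=(s-n)y_n$. By (2.4), $\A$ is derivation-simple for the $\F_1$-linear derivation $y_n\mapsto2^{-n}y_n$. If $f$ could be chosen with values in $\F^\times$, then taking square roots in $\F$ would give root vectors $z_n=b_ny_n$ with $b_n\in\F_1^\times$ and $z_{n+1}^2=z_n$. Then $b_n=(s-n)b_{n+1}^2$, so the order of $b_0$ at $s=n$ would be an odd multiple of $2^n$ for every $n$. No rational function has this property.

\section{Generalized Simple Lie Algebras of Witt Type}

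In this section we solve the isomorphism problem. We begin with the standard form of the Lie algebras.

Take $\ell_1,\ell_2,\ell_3\in\N$ with $\ell=\ell_1+\ell_2+\ell_3>0$. Divide $\ol{1,\ell}$ into consecutive blocks $I_1,I_2,I_3$ of sizes $\ell_1,\ell_2,\ell_3$, and put $J=I_2\cup I_3$ and $m=\ell_2+\ell_3$. We index the coordinates of a row vector $\al\in\F^m$ by $J$, and we regard $\al$ as an element of $\F^\ell$ by setting $\al_i=0$ for $i\in I_1$. Let $\G$ be a {\it nondegenerate} additive subgroup of $\F^m$, that is, one which spans $\F^m$. Put
$$\A=\bigoplus_{\al\in\G}\F[t_1,\dots,t_{\ell_1+\ell_2}]\,x^\al,\qquad x^\al x^\be=x^{\al+\be},\eqno(3.1)$$
and define commuting derivations $\ptl_1,\dots,\ptl_\ell$ of $\A$ by
$$\ptl_i(x^\al)=\al_ix^\al,\qquad\ptl_i(t_j)=\delta_{ij}\qquad\mbox{for }\al\in\G,\ j\in I_1\cup I_2.\eqno(3.2)$$
The Lie algebra to be studied is
$$\W(\ell_1,\ell_2,\ell_3;\G)=\sum_{i=1}^\ell\A\ptl_i\subset\operatorname{Der}\A.\eqno(3.3)$$

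As noted in [SXZ], this covers $\A\D$ for every pair of Theorem 2.1 with $\F_1=\F$ and $\D\neq\{0\}$. Indeed, $\F^\times$ is divisible, so the $x^\al$ can be rescaled to make $f=1$. Write $\D=\D_1\oplus\D_2\oplus\D_3$, where $\D_1$ is the annihilator of all $x^\al$ and $\D_3$ is that of all $t_j$, and choose an adapted basis. Change the $t_j$ linearly so that they are dual to the basis of $\D_1\oplus\D_2$, and label each $x^\al$ by its eigenvalues under the basis of $\D_2\oplus\D_3$. This gives (3.2), with $\G$ nondegenerate.

We need two elementary facts. First, {\it $\A$ is a domain whose units are the elements $cx^\al$ with $c\in\F^\times$}. To see this, order the torsion-free abelian group $\G$ and consider the highest and lowest terms of a product. Second, {\it the $\ptl_i$ form an $\A$-basis of (3.3)}. Indeed, evaluating a relation $\sum a_i\ptl_i=0$ on the $t_j$ gives $a_j=0$ for $j\in I_1$. Evaluating it on the $x^\al$ gives $\sum_{j\in J}\al_ja_j=0$ for all $\al\in\G$, so the other $a_j$ vanish by nondegeneracy.

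Index $m\times m$ matrices by $J\times J$, and consider the block lower triangular group
$$G_{\ell_2,\ell_3}=\{g\in GL_m(\F)\mid g_{ji}=0\mbox{ for }j\in I_2,\ i\in I_3\}.\eqno(3.4)$$
It acts on the nondegenerate subgroups of $\F^m$ by $g(\G)=\G g^{-1}$. Let $\mathcal{M}_{\ell_2,\ell_3}$ be the set of orbits.
\psp

{\bf Theorem 3.1} ([SXZ, Theorem 3.1]). {\it We have $\W(\ell_1,\ell_2,\ell_3;\G)\cong\W(\ell_1',\ell_2',\ell_3';\G')$ exactly when $(\ell_1,\ell_2,\ell_3)=(\ell_1',\ell_2',\ell_3')$ and $\G'=g(\G)$ for some $g\in G_{\ell_2,\ell_3}$. Thus the isomorphism classes of the Lie algebras (3.3) are parametrized by the structure space}
$$SW=\{(\ell_1,\ell_2,\ell_3,\varpi)\mid(\ell_1,\ell_2,\ell_3)\in\N^3\setminus\{(0,0,0)\},\ \varpi\in\mathcal{M}_{\ell_2,\ell_3}\}.\eqno(3.5)$$
\pse

{\it Proof}. Call the two Lie algebras $\W$ and $\W'$, and use primes for the data attached to $\W'$.

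Suppose that the triples agree and $\G'=\G g^{-1}$ with $g\in G_{\ell_2,\ell_3}$. The $I_2\times I_2$ block $P$ of $g$ is invertible. Define an algebra isomorphism $\varphi:\A\to\A'$ by
$$\varphi(x^\al)=x^{\al g^{-1}},\qquad\varphi(t_r)=t_r'\ \ (r\in I_1),\qquad\varphi(t_r)=\sum_{j\in I_2}(P^{-1})_{rj}t_j'\ \ (r\in I_2).$$
Put $d_i=\ptl_i'$ for $i\in I_1$ and $d_i=\sum_{j\in J}g_{ji}\ptl_j'$ for $i\in J$. These form an $\A'$-basis of $\W'$, and they satisfy $d_i(\varphi(x^\al))=\al_i\varphi(x^\al)$ and $d_i(\varphi(t_r))=\delta_{ir}$. Hence $\varphi\ptl_i\varphi^{-1}=d_i$, and conjugation by $\varphi$ is an isomorphism of $\W$ onto $\W'$.

Conversely, let $\sgm:\W\to\W'$ be an isomorphism, and now put $d_i=\sgm(\ptl_i)$ for $i\in\ol{1,\ell}$. Roots in $\A'$ will refer to the commuting operators $d_i$, and roots in $\W'$ to the operators $\ad d_i$. For $\be\in\G$ and $n\ge1$, set
$$V(\be,n)=\{w\in\W'\mid(\ad d_i-\be_i)^n(w)=0\mbox{ for }i\in\ol{1,\ell}\}.$$
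Since $[\ptl_i,a\ptl_j]=\ptl_i(a)\ptl_j$, the space $\sgm^{-1}(V(\be,n))$ is spanned by the elements $\zeta x^\be\ptl_j$, where $\zeta$ is a polynomial of degree less than $n$ in each variable. Therefore
$$\W'=\sum_{\be\in\G,\;n\ge1}V(\be,n),\qquad\dim V(\be,n)=\ell\,n^{\ell_1+\ell_2}.\eqno(3.6)$$
For the same reason, $\ad d_i$ is diagonalizable for $i\in I_3$. The map $a\mapsto ad_1$ embeds $\A'$ in $\W'$, and
$$[d_i,ad_1]=d_i(a)d_1.\eqno(3.7)$$
So $\A'$ is split, its roots lie in $\G$, and $d_i$ is diagonalizable on $\A'$ for $i\in I_3$.
\pse

{\it Step 1. Every root vector of $\A'$ is a unit.}

Let $z\in\A'$ be a root vector with root $\al\in\G$. For $w\in\W'$ and $\be\in\G$, we have
$$(\ad d_i-\al_i-\be_i)(zw)=z\,(\ad d_i-\be_i)(w).\eqno(3.8)$$
Thus multiplication by $z$ maps $V(\be,n)$ into $V(\al+\be,n)$. It is injective, because $\W'$ is free over the domain $\A'$. By (3.6) the two spaces have the same finite dimension, so $zV(\be,n)=V(\al+\be,n)$. Summing over $\be$ and $n$ gives $z\W'=\W'$. In particular $\ptl_1'\in z\W'$, and comparing coefficients of $\ptl_1'$ shows that $z$ is a unit.

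Every root vector is therefore of the form $cx^\gm$ with $c\in\F^\times$ and $\gm\in\G'$. Two root vectors with the same root are proportional, since otherwise their sum would be a root vector not of this form.
\pse

{\it Step 2. Every $\be\in\G$ is a root of $\A'$.}

By Step 1, the roots of $\A'$ form a group. The derivation $w=\sgm(x^\be\ptl_1)$ satisfies $[d_i,w]=\be_iw$, so it maps $\A'_\al$ into $\A'_{\al+\be}$ for each $\al$. Since $w\ne0$, there is an $\al$ for which both $\al$ and $\al+\be$ are roots. Hence $\be$ is a root.
\pse

{\it Step 3. We have $\ell=\ell'$.}

Let $R=\{(a_1,\dots,a_\ell)\in(\A')^\ell\mid\sum_ja_jd_j=0\}$. Bracketing a relation with $d_i$ shows that $R$ is invariant under the componentwise action of $d_i$. If $R\ne\{0\}$, it contains a root vector. By Step 1, this vector has the form $(c_1z,\dots,c_\ell z)$ with $z$ a unit and $c_j\in\F$ not all zero. Then $\sgm(\sum_jc_j\ptl_j)=0$, which is impossible. So $d_1,\dots,d_\ell$ are $\A'$-linearly independent in a free module of rank $\ell'$, and $\ell\le\ell'$. The same argument for $\sgm^{-1}$ gives equality.
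\pse

{\it Step 4. Construction of $g$.}

Write $d_i=\sum_jg_{ji}\ptl_j'$ with $g_{ji}\in\A'$, and let $g$ be the $m'\times m$ matrix $(g_{ji})_{j\in J',\,i\in J}$. By (3.2),
$$d_i(x^\gm)=(\gm g)_i\,x^\gm\qquad\mbox{for }\gm\in\G',\ i\in J.\eqno(3.9)$$
By Steps 1 and 2, each element of $\G$ is the root of some $x^\gm$. Hence $\G\subset\G'g$. As $\G$ is nondegenerate, the image of the $\F$-linear map
$$\F^{m'}\to(\A')^m,\qquad\xi\mapsto\xi g,$$
contains $\F^m$. So $m\le m'$, and $m=m'$ by symmetry. The image is then exactly $\F^m$, which means that $g$ has its entries in $\F$ and is invertible. Now (3.9) says that every $x^\gm$ is a common eigenvector of the $d_i$ with $i\in J$, with eigenvalues $\gm g$. Since $\A'$ is split with roots in $\G$, we get $\gm g\in\G$. Therefore
$$\G=\G'g.\eqno(3.10)$$

Finally, let $i\in I_3$ and $j\in I_2'$. Then $d_i(t_j')=g_{ji}\in\F$, so $d_i^2(t_j')=0$. As $d_i$ is diagonalizable, this forces $g_{ji}=0$. The $\ell_3$ independent columns of $g$ indexed by $I_3$ thus vanish outside the $\ell_3'$ rows indexed by $I_3'$. Hence $\ell_3\le\ell_3'$, and $\ell_3=\ell_3'$ by symmetry. Together with $\ell=\ell'$ and $m=m'$, this gives $(\ell_1,\ell_2,\ell_3)=(\ell_1',\ell_2',\ell_3')$. The vanishing just proved says that $g\in G_{\ell_2,\ell_3}$, and (3.10) says that $\G'=g(\G)$. $\Box$
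\psp

{\bf Remark 3.2}. In this proof, $\A'$ is split because of (3.6) and (3.7), and algebraic closedness is never used. So the proof applies to the algebras (3.3) over any field of characteristic 0.

\vspace{1cm}

\noindent{\Large\bf References}

\begin{description}

\item[{[B]}] V. V. Bavula, The group of automorphisms of the Lie algebra of derivations of a polynomial algebra, arXiv:1304.3836.

\item[{[DZ]}] D. \v{Z}. Dokovi\'c and K. Zhao, Generalized Cartan type W Lie algebras in characteristic zero, {\it J. Algebra} {\bf 195} (1997), 170--210.

\item[{[E]}] A. van den Essen, {\it Polynomial Automorphisms and the Jacobian Conjecture}, Progress in Mathematics 190, Birkh\"auser, 2000.

\item[{[G]}] J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields, {\it Invent. Math.} {\bf 50} (1978), 13--33.

\item[{[K]}] N. Kawamoto, Generalizations of Witt algebras over a field of characteristic zero, {\it Hiroshima Math. J.} {\bf 16} (1986).

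\item[{[KR]}] H. Kraft and A. Regeta, Automorphisms of the Lie algebra of vector fields on affine $n$-space, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 1577--1588.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.

\item[{[P]}] D. S. Passman, Simple Lie algebras of Witt type, {\it J. Algebra} {\bf 206} (1998), 682--692.

\item[{[SP]}] M. E. Shanks and L. E. Pursell, The Lie algebra of a smooth manifold, {\it Proc. Amer. Math. Soc.} {\bf 5} (1954), 468--472.

\item[{[Si]}] T. Siebert, Lie algebras of derivations and affine algebraic geometry over fields of characteristic 0, {\it Math. Ann.} {\bf 305} (1996), 271--286.

\item[{[Sk]}] S. M. Skryabin, Regular Lie rings of derivations, {\it Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1988).

\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of Lie algebras of Witt type, {\it J. Algebra} {\bf 233} (2000), 642--662. Theorem and formula numbers refer to arXiv:math/0001178.

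\item[{[SZ]}] Y. Su and K. Zhao, Structure of algebras of Weyl type, {\it Comm. Algebra} {\bf 32} (2004), 1051--1059.

\item[{[SZZ]}] Y. Su, K. Zhao and L. Zhu, Classification of derivation-simple color algebras related to locally finite derivations, {\it J. Math. Phys.} {\bf 45} (2004), 525--536.

\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23--58.

\item[{[Z]}] K. Zhao, Isomorphisms between generalized Cartan type W Lie algebras in characteristic zero, {\it Canad. J. Math.} {\bf 50} (1998), 210--224.

\end{description}
\end{document}
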